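# On the Compound Broadcast Channel: A Short Proof of the Interference Decoding Inner Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Interference Decoding (ID) inner bound of Benammar, Piantanida and Shamai for the two-user Compound Broadcast Channel. The decoders are fixed first, and the encoder sends the input that they decode best. A one-line inequality then reduces the error analysis to an experiment in which no codeword is ever selected. The only results quoted are the inequalities of Markov and Chebyshev. The proof covers the common message, any finite number of channels and the boundary of the region, and the receivers need not know the channel. The same argument gives the Multiple Description inner bound. We also prove analytically, for the whole compound BEC/BSC class of those authors, the strict gain of ID that they established numerically for one channel.

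## I. Introduction

In the two-user Broadcast Channel (BC) of Cover [1], one encoder sends a common message and two private messages to two receivers. In the Compound BC, the channel is one of finitely many. It stays fixed during the transmission but is unknown to the encoder, so a single code must be reliable for all of them. The reference scheme is Marton's [2], which combines superposition coding with binning. It is optimal for many classes of BCs, although not for all of them [3]. A description of the two-user capacity region with unbounded auxiliary alphabets was recently given in [4].

Benammar, Piantanida and Shamai [5] showed that, under channel uncertainty, Marton's code gains from a better decoder. Their main theorem, the Interference Decoding (ID) inner bound, lets every instance of every user either ignore the interfering codeword or decode it non-uniquely.

The difficulty in proving this theorem comes from the encoder. Marton's encoder searches two bins for a jointly typical pair of codewords, and one must show that the search succeeds. One must also deal with the dependence that the search creates between the channel output and the unselected codewords. A receiver that decodes the interference tests those very codewords.

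### A. Related Work

The proof sketched in [5] uses strong typicality, two lemmas on decoding lists and a quoted covering lemma, whose standard proof is that of El Gamal and van der Meulen [6]. It treats the unselected words of the interfering bin as conditionally independent of the output, a step that needs a further argument. Dependence of this kind was analyzed for hybrid coding in [7]. Non-unique decoding of interference was studied for independent codebooks in [8], and for Marton's typicality-based ensemble with two receivers and no common layer in [9].

The closest methods are the one-shot proofs of Marton's bound, in which the receivers do not decode the interference. Yassaee, Aref and Gohari [10] normalize likelihood ratios to obtain a stochastic encoder and stochastic decoders. They then apply a multivariate Jensen inequality to all the random normalizers. We take from them the weighting of codeword pairs by a likelihood ratio, and the observation that this ratio averages to one over a fresh codeword. Liu, Cuff and Verdú [11] use threshold decoders and an encoder that minimizes the probability that the true codewords fail their tests. They need a separate mutual covering lemma, and they bound false acceptances by independence. Li and Anantharam [12] replace covering by a generalized Poisson matching lemma.

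Our other ingredients also have precedents. The second moment of a truncated likelihood ratio is familiar from resolvability [13], and such ratios are used for Marton's code in [14]. Computing errors under an idealized law is the method of [15]. Decoders that work for a whole class of channels go back to [16].

### B. Our Contribution

We let the encoder minimize the entire probability of error, including false acceptances, and we bound this minimum by

$$\min_k e_k\le 2\sum_k a_ke_k+\Big(1-\sum_k a_k\Big)^2 .$$

This holds for all $e_k\in[0,1]$ and all weights $a_k\ge0$. The weights need not sum to one, so each can be chosen to depend on a single triple of codewords. The right side then contains no selected index and no random denominator, and its expectation can be taken term by term.

As a result, the proof has no encoding error event, no covering or matching lemma, no typical sets and no dependence to repair. It also needs no case distinction between decoding methods and no closure argument. The complete proof of the main theorem consists of Appendices A and B.

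Section II gives the model. Section III states the ID inner bound and treats the BEC/BSC example. Section IV applies the method to Multiple Description (MD) coding, and Section V concludes. The example and the MD bound are not used in the main proof.

*Notations.* All alphabets are finite, all rates are nonnegative and logarithms are to base 2. We write pmf for probability mass function and $H_2$ for the binary entropy function. Conditional pmfs given an event of probability zero are chosen arbitrarily.

## II. Problem Definition

- A Compound BC is a family of memoryless channels $P_{Y_jZ_j|X}$ from $\mathcal X$ to $\mathcal Y\times\mathcal Z$, indexed by $j\in[1:N]$.
- The messages $W_0,W_1,W_2$ are independent and uniform on sets of sizes $M_0,M_1,M_2$. A code of length $n$ maps each message triple to a word of $\mathcal X^n$. User 1 estimates $(W_0,W_1)$ from $Y_j^n$, and user 2 estimates $(W_0,W_2)$ from $Z_j^n$.
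- $P_e^{(n)}(j)$ is the probability that at least one estimate is wrong when channel $j$ is in force.
- A triple $(R_0,R_1,R_2)$ is achievable if some sequence of codes has $\liminf\frac1n\log M_i\ge R_i$ for $i=0,1,2$ and $\max_jP_e^{(n)}(j)\to0$. The achievable triples form a closed set, the capacity region.

Our decoders do not depend on $j$, so the results hold whether or not the receivers know the channel. Auxiliary variables are always conditionally independent of the outputs given $X$.

## III. Interference Decoding over the Compound BC

### A. The ID Inner Bound

Given a pmf $p_{QUVX}$ and numbers $T_1,T_2$, consider two sets of constraints for the output $Y_j$. The first corresponds to ignoring the interference:

$$
\begin{aligned}
T_1&\le I(U;Y_j|Q),\\
R_0+T_1&\le I(QU;Y_j).
\end{aligned}\tag{1}
$$

The second corresponds to decoding it:

$$
\begin{aligned}
T_1&\le I(U;Y_jV|Q),\\
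T_1+T_2&\le I(UV;Y_j|Q)+I(U;V|Q),\\
R_0+T_1+T_2&\le I(QUV;Y_j)+I(U;V|Q).
\end{aligned}\tag{2}
$$

Let (1′) and (2′) be obtained by exchanging $(U,T_1)$ with $(V,T_2)$ and replacing $Y_j$ by $Z_j$.

**Theorem 1 (ID inner bound [5, Theorem 2]).** *Let $\mathcal R_{\rm ID}$ be the set of triples $(R_0,R_1,R_2)$ for which there exist $p_{QUVX}$ and $(T_1,T_2)$ with*

$$T_1\ge R_1,\qquad T_2\ge R_2,\qquad T_1+T_2>R_1+R_2+I(U;V|Q),\tag{3}$$

*such that, for every $j$, at least one of (1), (2) holds and at least one of (1′), (2′) holds. Every triple in $\mathcal R_{\rm ID}$ is achievable.*

*Proof:* See Appendix B. ∎

**Remark 1 (The four decoding methods).** The regions $\mathcal T_1^{(j)},\dots,\mathcal T_4^{(j)}$ of [5] are, in order, (1) with (1′), (1) with (2′), (2) with (1′), and (2) with (2′). Thus $\mathcal R_{\rm ID}$ is exactly the region of [5]. Requiring (1) and (1′) for every $j$ gives Marton's worst-case region, denoted there by $\mathcal R_{\rm NID}$.

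### B. The Gain of ID for the Compound BEC/BSC Class

Following [5], consider private messages only. Let $Z$ be the output of a binary symmetric channel BSC($p_0$). User 1 observes either the output $Y_1$ of a BSC($p_1$) or the output $Y_2$ of a binary erasure channel BEC($\epsilon$), where

$$0<p_0<p_1<\tfrac12,\qquad 4p_1(1-p_1)<\epsilon\le H_2(p_0).$$

In [5], the strict gain of ID is obtained by numerical optimization at $(p_0,p_1,\epsilon)=(0.1,0.13,0.46)$. An explicit separating line gives it for the whole class.

For $s\in[0,1]$, we use the standard expansion

$$\psi(s)\triangleq1-H_2\Big(\frac{1-\sqrt s}{2}\Big)=\sum_{k\ge1}b_ks^k,\qquad b_k=\frac1{2k(2k-1)\ln2},\qquad\sum_kb_k=1 .$$

Put $\rho_0=(1-2p_0)^2$, $\rho_1=(1-2p_1)^2$ and $\rho_2=1-\epsilon$, so that $0<\psi(\rho_0)\le\rho_2<\rho_1<\rho_0$. Define

$$d=b_2\rho_1(\rho_0-\rho_1),\qquad\kappa=\frac{\rho_2(\rho_1+d)}{\rho_0(\rho_2+d)}<\frac{\rho_1}{\rho_0}.$$

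By [1] and [17], the capacity region $\mathcal C_1$ of the BC $(Y_1,Z)$ is the union over $s\in[0,1]$ of the rectangles

$$R_1\le\psi(\rho_1s),\qquad R_2\le\psi(\rho_0)-\psi(\rho_0s).\tag{4}$$

**Proposition 1.**

*(a) The capacity region of this Compound BC is $\mathcal C_1$. It is the closure of the section $R_0=0$ of $\mathcal R_{\rm ID}$.*

*(b) Let $(R_1',R_2')$ be obtained from a triple in $\mathcal R_{\rm NID}$ by dividing the common rate between the users. Then*

$$R_1'/\kappa+R_2'\le\psi(\rho_0).\tag{5}$$

*The corner of (4) violates (5) for all small $s>0$. Hence $\mathcal R_{\rm NID}$ misses capacity even after rate splitting, time sharing and closure.*

*Proof:* (a) Clearly $\mathcal C_1$ is an outer bound. For achievability, fix $s<1$. Take $Q$ constant, $U$ a uniform bit, and $V=X$ the output of a BSC($(1-\sqrt s)/2$) with input $U$. The two bounds in (4) are then $I(U;Y_1)$ and $I(X;Z|U)$.

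Let $R_1\le I(U;Y_1)$ and $R_2<I(X;Z|U)$. The choice $T_1=R_1$, $T_2=I(U;X)+I(X;Z|U)$ satisfies (3), and (1) holds at $Y_1$. Moreover $T_1\le I(U;X)=I(U;Y_2V)$, $T_2=I(V;ZU)$, and

$$T_1+T_2-I(U;V)\le I(U;Z)+I(X;Z|U)=I(X;Z)\le I(X;Y_2).$$

So (2) holds at $Y_2$ and (2′) holds at $Z$. These rate pairs are dense in $\mathcal C_1$.

(b) Take the pmf associated with the triple, and put

$$S=\big(1-2\,\mathbb P\{X=1|Q,U\}\big)^2,\qquad\Delta=\mathbb E\,\psi(\rho_0S),\qquad m=\min_jI(QU;Y_j).$$

Since $H(Y_1)\le1$ and $H(X)\le1$,

$$I(QU;Y_1)\le\mathbb E\,\psi(\rho_1S),\qquad I(QU;Y_2)=\rho_2I(QU;X)\le\rho_2\,\mathbb E\,\psi(S).$$

Comparing the power series term by term gives

$$\psi(\rho_1s)\le\frac{\rho_1}{\rho_0}\psi(\rho_0s)-ds^2,\qquad\psi(s)\le b_1s+s^2\le\frac{\psi(\rho_0s)}{\rho_0}+s^2 .$$

Hence $m\le\rho_1\Delta/\rho_0-d\,\mathbb E[S^2]$ and $m/\rho_2\le\Delta/\rho_0+\mathbb E[S^2]$. Adding $d$ times the second inequality to the first yields $m\le\kappa\Delta$.

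By (1), (1′) and (3), we have $R_1'\le R_0+T_1\le m$ and

$$R_1'+R_2'\le m+I(V;Z|Q)-I(U;V|Q)\le m+I(X;Z|QU)=m+\psi(\rho_0)-\Delta .$$

Adding $(1/\kappa-1)R_1'\le(1/\kappa-1)m$ proves (5). The corner of (4) violates (5) for small $s>0$ because $\psi(\rho_1s)/\psi(\rho_0s)\to\rho_1/\rho_0>\kappa$ as $s\to0$. ∎

## IV. Multiple Description Coding over the Compound BC

The method also gives the second coding theorem of [5]. Here user 1 has two possible outputs $Y_1,Y_2$, user 2 has one output $Z$, and $R_0=0$.

**Theorem 2 (MD inner bound [5]).** *Fix $p_{QU_0U_1U_2VX}$ and put*

$$\alpha_j=I(U_0U_j;Y_j|Q)-R_1,\qquad\beta=I(V;Z|Q)-R_2,$$

$$F=I(U_0U_1U_2;V|Q)+I(U_1;U_2|QU_0).$$

*The pair $(R_1,R_2)$ is achievable if $\alpha_1,\alpha_2,\beta\ge0$ and*

$$\alpha_1+\alpha_2\ge I(U_1;U_2|QU_0),\tag{6a}$$

$$\alpha_j+\beta\ge I(U_0U_j;V|Q),\quad j=1,2,\tag{6b}$$

$$\alpha_1+\alpha_2+\beta\ge F,\tag{6c}$$

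$$\alpha_1+\alpha_2+2\beta\ge F+I(U_0;V|Q).\tag{6d}$$

*Proof:* See Appendix C. ∎

**Remark 2 (Form of the region).** By the chain rule, the right side of (6d) equals $I(U_0U_1;V|Q)+I(U_0U_2;V|Q)+I(U_1;U_2|QU_0V)$. These are therefore the eight constraints of [5], with the misprint $I(U_0U_1;Y_2|Q)$ read as $I(U_0U_2;Y_2|Q)$.

## V. Summary and Discussion

The rate regions in this note are those of [5], and the codebook is Marton's. The simplification lies in the treatment of the encoder. Once it is defined as the best response to the decoders, the distribution of what it sends never has to be determined. Both discrete coding theorems of [5] then follow from one scalar inequality and a few averages of likelihood ratios. The strict gain of ID follows from two inequalities between power series. We have not revisited the Gaussian multiple-antenna results of [5].

## Appendix A: Auxiliary Results

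Throughout the appendices, $\gamma=2^{n^{2/3}}$. We use the inequalities of Markov and Chebyshev in the following forms.

**(M)** If $G\ge0$ and $t>0$, then $\mathbb P\{G>t\,\mathbb EG\}\le1/t$.

**(C)** Let $\log L$ be a sum of $n$ independent copies of a fixed random variable with mean $\mu$ and finite variance. Then $2^{n\mu}/\gamma<L<\gamma\,2^{n\mu}$ with probability $1-O(n^{-1/3})$.

**Lemma 1.** *For finitely many $e_k\in[0,1]$ and $a_k\ge0$, with $A=\sum_ka_k$,*

$$\min_ke_k\le2\sum_ka_ke_k+(1-A)^2 .$$

*Proof:* With $e=\min_ke_k$, we have $e-2\sum_ka_ke_k\le e(1-2A)\le e(1-A)^2\le(1-A)^2$. ∎

## Appendix B: Proof of Theorem 1

Fix the pmf, the rates and $(T_1,T_2)$. The letters $q,u,v,x,y$ denote $n$-sequences. We write $p$ for the $n$-fold product pmf, and $p_j$ when the output of channel $j$ is involved. Let

$$r(q,u,v)=\frac{p(u,v|q)}{p(u|q)\,p(v|q)}.$$

For every $y$ and $j$, and every $(q,v)$ of positive probability,

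$$\sum_up(u|q)\,r(q,u,v)=1,\qquad\sum_up(u|q)\,r(q,u,v)\,p_j(y|q,u,v)=p_j(y|q,v).\tag{7}$$

The same identities hold with $u$ and $v$ exchanged.

***Codebook generation.*** Let $M_i=\lceil2^{nR_i}/\gamma^2\rceil$ for $i=0,1,2$. Let $K_i=\lceil2^{n(T_i-R_i)}\rceil$ for $i=1,2$, and $K=K_1K_2$. Then $\frac1n\log M_i\to R_i$, and

$$M_i-1\le2^{nR_i}/\gamma^2,\qquad M_i\le2\cdot2^{nR_i},\qquad K_i\le2\cdot2^{n(T_i-R_i)}.\tag{8}$$

The indices range over $w_i\in[1:M_i]$ and $k_i\in[1:K_i]$. Draw independent words $q(w_0)\sim p(q)$. Given these, draw independent words

$$u(w_0,w_1,k_1)\sim p(u|q(w_0)),\qquad v(w_0,w_2,k_2)\sim p(v|q(w_0)).$$

***Decoding.*** On receiving $y$, user 1 accepts $(w_0,w_1)$ if, for some $j,k_1,w_2,k_2$, the words $q=q(w_0)$, $u=u(w_0,w_1,k_1)$ and $v=v(w_0,w_2,k_2)$ pass at least one of the tests

$$p_j(y|q,u)>\gamma^{-1}\max\big\{2^{nT_1}p_j(y|q),\;2^{n(R_0+T_1)}p_j(y)\big\},\tag{9}$$

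$$r(q,u,v)\,p_j(y|q,u,v)>\gamma^{-1}\max\big\{2^{nT_1}p_j(y|q,v),\;2^{n(T_1+T_2)}p_j(y|q),\;2^{n(R_0+T_1+T_2)}p_j(y)\big\}.\tag{10}$$

It outputs the accepted pair if there is exactly one, and declares an error otherwise. User 2 acts symmetrically.

***Encoding.*** For $w=(w_0,w_1,w_2)$, let $e(w,x)$ be the probability, averaged over the $N$ channels, that some user fails to output its part of $w$ when $x$ is sent. The encoder sends an $x\in\mathcal X^n$ that minimizes $e(w,x)$.

***Analysis of the probability of error.*** Fix $w$. For $k=(k_1,k_2)$, let

$$c_k=\big(q(w_0),\,u(w_0,w_1,k_1),\,v(w_0,w_2,k_2)\big),\qquad r_k=r(c_k),$$

$$e_k=\sum_xp(x|c_k)\,e(w,x),\qquad a_k=\frac{r_k}{K}\,\mathbf 1\{r_k\le K/\gamma\},\qquad A=\sum_ka_k .$$

Since $\min_xe(w,x)\le\min_ke_k$, Lemma 1 gives

$$\mathbb E\min_xe(w,x)\le\frac2K\sum_k\mathbb E[r_ke_k]+\mathbb E\big[(1-A)^2\big].\tag{11}$$

Multiplying the pmf of the codebook by $r_k$ replaces the factor $p(u|q)p(v|q)$ belonging to $c_k$ by $p(u,v|q)$, and changes nothing else. Call the resulting law $\mathbb P_k$. Under it, $c_k\sim p(q,u,v)$ and all other words are generated as before.

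*1) The second term of (11).* By (3), $K/\gamma\ge\gamma\,2^{nI(U;V|Q)}$ for large $n$. Hence (C) gives $\mathbb EA=\mathbb P_k\{r_k\le K/\gamma\}\to1$.

If $l\ne k$, then $c_l$ contains a $u$-word or a $v$-word whose index does not occur in $c_k$. Averaging over that word first, (7) gives $\mathbb E[r_kr_l]=\mathbb E[r_k]=1$. Also $\sum_ka_k^2\le A/\gamma$. Therefore $\mathbb E[A^2]\le1+1/\gamma$, and

$$\mathbb E\big[(1-A)^2\big]\le2(1-\mathbb EA)+1/\gamma\to0 .$$

*2) The first term of (11).* Draw the codebook from $\mathbb P_k$, draw $x\sim p(x|c_k)$ and send it over channel $j$. The error probability of this experiment, averaged over $j$, is $\mathbb E[r_ke_k]$. The index $k$ is fixed in advance. So $(c_k,y)$ has the product law $p_j$, and given $(c_k,y)$ the other words are still generated as in the codebook construction. By symmetry, it suffices to consider user 1.

Evaluate the tests with index $j$ at $(c_k,y)$. Divide each left side by each of the pmfs on its right. The logarithms of these five ratios are sums of $n$ i.i.d. terms, whose means are, in order, the five right sides of (1) and (2). One of (1), (2) holds, so by (C) the true pair is accepted with probability tending to one.

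Now fix any test index $j'$. Call a word *fresh* if its index differs from that of the corresponding word of $c_k$. A tuple tested on behalf of a wrong message pair has a fresh $u$. If its $q$ is fresh, then all its words are. This leaves the five cases below, where the means are conditional on $(c_k,y)$ and follow from (7) and marginalization.

| Test | Fresh words | Number of tuples, at most | Mean of the left side | $\tau$ |
|---|---|---|---|---|
| (9) | $u$ | $(M_1-1)K_1$ | $p_{j'}(y\mid q)$ | $T_1$ |
| (9) | $q,u$ | $(M_0-1)M_1K_1$ | $p_{j'}(y)$ | $R_0+T_1$ |
| (10) | $u$ | $(M_1-1)K_1$ | $p_{j'}(y\mid q,v)$ | $T_1$ |
| (10) | $u,v$ | $(M_1-1)K_1M_2K_2$ | $p_{j'}(y\mid q)$ | $T_1+T_2$ |
| (10) | $q,u,v$ | $(M_0-1)M_1K_1M_2K_2$ | $p_{j'}(y)$ | $R_0+T_1+T_2$ |

In each row, passing the test requires the left side to exceed $2^{n\tau}/\gamma$ times its mean. By (M), this has probability at most $\gamma\,2^{-n\tau}$. By (8), the row contains at most $16\cdot2^{n\tau}/\gamma^2$ tuples. Summing over the five rows and over $j'$, some wrong pair is accepted with probability at most $80N/\gamma\to0$.

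Thus the right side of (11) tends to zero, uniformly in $w$. Averaging over $w$, there is a sequence of codebooks with $\frac1N\sum_jP_e^{(n)}(j)\to0$. Since $N$ is fixed, $\max_jP_e^{(n)}(j)\to0$. ∎

## Appendix C: Proof of Theorem 2

We keep the conventions of Appendix B and write $U_3=V$. Put

$$S_0=\max\{0,\,I(U_0;V|Q)-\beta\},\qquad S_j=\alpha_j-S_0\quad(j=1,2),\qquad S_3=\beta .$$

These numbers are nonnegative, by $\alpha_j,\beta\ge0$ and (6b). Let

$$\pi(u_0,u_1,u_2,u_3|q)=p(u_0|q)\,p(u_1|q,u_0)\,p(u_2|q,u_0)\,p(u_3|q).$$

For each $B\subseteq\{0,1,2,3\}$ that contains $0$ whenever it contains $1$ or $2$, let $r_B=p(u_B|q)/\pi(u_B|q)$, where $u_B=(u_i)_{i\in B}$. This ratio equals one except possibly for the five sets below. For each of them, the per-letter mean of $\log r_B$ under $p$ is at most $\sum_{i\in B}S_i$.

| $B$ | Mean | Reason for the bound |
|---|---|---|
| $\{0,3\}$ | $I(U_0;V\mid Q)$ | choice of $S_0$ |
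| $\{0,j,3\}$, $j=1,2$ | $I(U_0U_j;V\mid Q)$ | (6b) |
| $\{0,1,2\}$ | $I(U_1;U_2\mid QU_0)$ | (6a) if $S_0=0$, otherwise (6c) |
| $\{0,1,2,3\}$ | $F$ | (6c) if $S_0=0$, otherwise (6d) |

***Codebook generation.*** Let $M_i=\lceil2^{nR_i}/\gamma^4\rceil$ for $i=1,2$. Let $K_0=\lceil\gamma^22^{nS_0}\rceil$, and $K_i=\lceil2^{nS_i}\rceil$ for $i=1,2,3$. Write $K_B=\prod_{i\in B}K_i$ and $K=K_0K_1K_2K_3$.

Draw one word $q\sim p(q)$. Then draw $u_0(w_1,k_0)$, $u_1(w_1,k_0,k_1)$, $u_2(w_1,k_0,k_2)$ and $u_3(w_2,k_3)$ from the corresponding factors of $\pi$. Each word is drawn independently given the words on which its factor is conditioned.

***Decoding and encoding.*** User 1 accepts $w_1$ if, for some $j,k_0,k_j$, its words satisfy

$$p_j(y|q,u_0,u_j)>\gamma^{-1}2^{nI(U_0U_j;Y_j|Q)}\,p_j(y|q).$$

User 2 accepts $w_2$ if $p(z|q,u_3)>\gamma^{-1}2^{nI(V;Z|Q)}\,p(z|q)$ for some $k_3$. Each user outputs its accepted message if it is unique. The encoder again minimizes $e(w,x)$.

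***Analysis of the probability of error.*** Fix $w$. For $k=(k_0,\dots,k_3)$, let $c_k$ consist of $q$ and the four words indexed by $(w,k)$. Put $r_k=r_{\{0,1,2,3\}}(c_k)$ and define $e_k$ as before. Set $a_k=r_k/K$ if $r_B(c_k)\le K_B/\gamma$ for all five sets in the table, and $a_k=0$ otherwise. Then (11) holds, and we define $\mathbb P_k$ as before.

Each of the five sets contains $0$, so $K_B/\gamma\ge\gamma\,2^{n\sum_{i\in B}S_i}$. Hence $\mathbb EA\to1$ by (C).

Suppose that $c_l$ and $c_k$ use the same codebook entries exactly in the positions $B$. Averaging over the other words gives $\mathbb E[r_l|c_k]=r_B(c_k)$, and there are at most $K/K_B$ such $l$. Therefore $\mathbb E[A|c_k]\le1+5/\gamma$ whenever $a_k>0$. It follows that $\mathbb E[A^2]=\sum_k\mathbb E[a_kA]\le1+5/\gamma$, so $\mathbb E[(1-A)^2]\to0$.

Under $\mathbb P_k$, the true messages are accepted with probability tending to one, by (C). For each $j$, user 1 tests

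$$(M_1-1)K_0K_j\le4\cdot2^{nI(U_0U_j;Y_j|Q)}/\gamma^2$$

tuples of wrong messages. These are independent of the output given $q$, so by (M) some of them passes with probability at most $4/\gamma$. The same argument applies to user 2. Both terms of (11) thus tend to zero, and we conclude as in Appendix B. ∎

## References

[1] T. M. Cover, "Broadcast channels," *IEEE Trans. Inf. Theory*, vol. 18, no. 1, 1972.

[2] K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory*, vol. 25, no. 3, 1979.

[3] M. Huang, Y. Liu and Y. Liu, "Sub-optimality of Marton's inner bound for the two-receiver broadcast channel," arXiv:2608.19869, 2026.

[4] F. Salek and G. Smith, "A single-letter characterization of the broadcast channel capacity region," arXiv:2612.20853, 2026.

[5] M. Benammar, P. Piantanida and S. Shamai (Shitz), "On the compound broadcast channel: Multiple description coding and interference decoding," arXiv:1410.5187, 2014. Journal version: *IEEE Trans. Inf. Theory*, vol. 66, no. 1, 2020. Our numbering and comparisons refer to the 2014 version.

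[6] A. El Gamal and E. C. van der Meulen, "A proof of Marton's coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory*, vol. 27, no. 1, 1981.

[7] P. Minero, S. H. Lim and Y.-H. Kim, "A unified approach to hybrid coding," *IEEE Trans. Inf. Theory*, vol. 61, no. 4, 2015.

[8] B. Bandemer, A. El Gamal and Y.-H. Kim, "Optimal achievable rates for interference networks with random codes," *IEEE Trans. Inf. Theory*, vol. 61, no. 12, 2015.

[9] P. Sen, S. H. Lim and Y.-H. Kim, "On the optimal achievable rates for linear computation with random homologous codes," arXiv:1805.03338, 2018.

[10] M. H. Yassaee, M. R. Aref and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," arXiv:1303.0696, 2013.

[11] J. Liu, P. Cuff and S. Verdú, "One-shot mutual covering lemma and Marton's inner bound with a common message," arXiv:1504.04092, 2015.

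[12] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," arXiv:1812.03616, 2018.

[13] T. S. Han and S. Verdú, "Approximation theory of output statistics," *IEEE Trans. Inf. Theory*, vol. 39, no. 3, 1993.

[14] J. Radhakrishnan, P. Sen and N. Warsi, "One-shot Marton inner bound for classical-quantum broadcast channel," arXiv:1410.3248, 2014.

[15] E. C. Song, P. Cuff and H. V. Poor, "The likelihood encoder for lossy source compression," arXiv:1404.5683, 2014.

[16] D. Blackwell, L. Breiman and A. J. Thomasian, "The capacity of a class of channels," *Ann. Math. Statist.*, vol. 30, no. 4, 1959.

[17] A. D. Wyner, "A theorem on the entropy of certain binary sequences and applications: Part II," *IEEE Trans. Inf. Theory*, vol. 19, no. 6, 1973.
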